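# Maxwell's equations with critical sign-changing coefficients at edges, polyhedral vertices and conical tips

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time-harmonic Maxwell equations for an inclusion of negative material with edges, polyhedral vertices and conical tips. Both contrasts may be critical. For all contrasts outside an explicit finite set, the outgoing problem is Fredholm of index zero, and the absorbing solution has a convergent expansion in fractional powers of the absorption. Outside discrete sets of contrasts and frequencies, the outgoing problem is uniquely solvable and the limiting absorption principle holds with a linear rate. We also treat dispersive materials, and prove that the Neumann–Poincaré operator of a Lipschitz polyhedron has no singular continuous spectrum.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded connected Lipschitz domain, and let $D$ be open with $\overline D\subset\Omega$. The coefficients $\varepsilon,\mu$ equal constants $\varepsilon_+,\mu_+>0$ outside $D$ and nonzero real constants $\varepsilon_-,\mu_-$ in $D$. We consider
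$$\operatorname{curl}E-i\omega\mu H=0,\qquad \operatorname{curl}H+i\omega\varepsilon E=J,\qquad E\times n=0\ \text{ on }\partial\Omega. \tag{1}$$
The contrasts are $\kappa_\varepsilon=\varepsilon_-/\varepsilon_+$ and $\kappa_\mu=\mu_-/\mu_+$. A contrast is *critical* if the corresponding operator $\operatorname{div}(\varepsilon\nabla\cdot)$ or $\operatorname{div}(\mu\nabla\cdot)$ is not Fredholm in $H^1$. For a cube, every contrast in $[-3,-1/3]$ is critical [9].

**Previous results.** Non-critical contrasts and smooth interfaces are treated in [3, 5]. For critical contrasts at a non-smooth interface, the best result I know is that of Bonnet-Ben Dhia, Chesnel and Rihani [1], which extends [2]. Their interface is smooth except at one conical tip with smooth cross-section.

- Assuming that the scalar problems have no trapped modes (their Assumption 2), they prove that (1) is Fredholm of index zero in weighted spaces enlarged by finitely many singular fields. It is uniquely solvable outside a discrete set of frequencies.
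- Assuming also a limiting absorption principle for the scalar problems (their Assumption 3), they prove one for (1), without a rate. They cite [6] for the validity of that assumption for circular cones, outside a discrete set of contrasts.

They leave edges and frequency-dependent coefficients open.

For the scalar problem, limiting absorption at planar corners is proved in [4, 7]. Perfekt [7] deduces the absence of singular continuous spectrum and raises the extension to three dimensions. There, the essential spectrum is known for rotational tips, wedges and polyhedra [10, 8, 9], and embedded eigenvalues can occur [11].

**What is new.**

1. We allow edges and any finite number of vertices, so all Lipschitz polyhedra are covered. An edge carries an infinite-dimensional space of outgoing singular waves.
2. The Fredholm theorem needs neither Assumption 2 nor Assumption 3 of [1], and no topological hypothesis.
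3. Limiting absorption is proved with no hypothesis on the scalar problems, outside discrete sets, in operator norm and with a rate.
4. Dispersive materials are covered.

We do not treat edges of varying opening angle. Unlike [1], we do not allow a tip on $\partial\Omega$, and we consider only the radiation condition selected by absorption.

## 2. Results

### Geometry

A boundary point of an open set is a *face point* if, near it, the boundary is a $C^1$ surface with the set on one side. The other boundary points form the *singular set*. We write $\Sigma$ for the singular set of $D$, and $\Sigma_\Gamma$ for that of a set $\Gamma$.

A *chart* at $x_0\in\partial D$ with *model* $\Gamma$ is a bi-Lipschitz map $\Phi$ from a ball centred at $0$ onto a neighbourhood of $x_0=\Phi(0)$, under which $\Gamma$ corresponds to $D$ and $\Sigma_\Gamma$ to $\Sigma$. A face point has a $C^1$ chart with a half-space as model and with $\Phi'(0)$ orthogonal. At singular points we require
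$$|\Phi'(y)^T\Phi'(y)-I|\le C\operatorname{dist}(y,\Sigma_\Gamma)\quad\text{a.e.} \tag{2}$$
A singular point is:

- an *edge point* of angle $\alpha\in(0,2\pi)\setminus\{\pi\}$ if it has such a chart whose model is the wedge $\{(r\cos\theta,r\sin\theta,s):r>0,\ |\theta|<\alpha/2\}$;
- a *vertex* if it has such a chart whose model is an open cone, with singular set consisting of the apex and finitely many (possibly no) rays of edge points.

We assume that every point of $\Sigma$ is an edge point or a vertex, and that all the angles, including those of the cones, lie in a finite set $\mathcal A$. Examples are Lipschitz polyhedra, finite circular cylinders and cones, and the interior tips of [1, 2]. Put
$$\Theta=\{-1\}\cup\Big\{-\frac{\alpha}{2\pi-\alpha},\,-\frac{2\pi-\alpha}{\alpha}:\ \alpha\in\mathcal A\Big\}.$$
Thus $\Theta=\{-1\}$ for conical tips, and $\Theta=\{-3,-1,-1/3\}$ for a cube.

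### The outgoing problem

Fix any $\beta\in(0,1/3)$. Let $w=\min(1,\operatorname{dist}(\cdot,\Sigma))^\beta$ and
$$\mathcal H_+=w\mathcal H\ \subset\ \mathcal H=L^2(\Omega)^6\ \subset\ \mathcal H_-=w^{-1}\mathcal H .$$
The norms are $\|U\|_\pm=\|w^{\mp1}U\|_{L^2}$, and the $L^2$ product pairs $\mathcal H_+$ with $\mathcal H_-$.

The operator $M(E,H)=(i\operatorname{curl}H,-i\operatorname{curl}E)$ is self-adjoint in $\mathcal H$ with domain $H_0(\operatorname{curl})\times H(\operatorname{curl})$. With $a=\operatorname{diag}(\varepsilon,\mu)$ and $F=(iJ,0)$, problem (1) reads
$$(M-\omega a)U=F. \tag{3}$$
We allow any $F\in\mathcal H_+$. Let $\mathcal D$ consist of the fields in the domain of $M$ that are smooth near $\Sigma$. For $U,Y\in\mathcal H_-$, the equation $MU=Y$ means that $(U,M\Psi)=(Y,\Psi)$ for all $\Psi\in\mathcal D$.

Let $P$ be the orthogonal projection onto $\ker M$. For $\delta>0$ put $a_\delta=a+i\delta$ and
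$$S_\delta=\big(Pa_\delta|_{\ker M}\big)^{-1}P .$$
This operator solves the two decoupled *static* problems with absorption. Let $\mathcal G$ be the space of pairs $(F_0,G)$ such that, for some family $F_\delta$,
$$F_\delta\to F_0\ \text{ in }\mathcal H_+,\qquad S_\delta F_\delta\to G\ \text{ in }\mathcal H_-\qquad(\delta\downarrow0).$$
A field is **outgoing** if it equals $U_0+G$, where $U_0\in\mathcal H_+$ and $(F_0,G)\in\mathcal G$ for some $F_0$. This notion does not depend on $\omega$. The outgoing waves of a wedge are computed in Remark 7.

For an interior tip under Assumptions 1–3 of [1], and small $\beta$, the outgoing fields are exactly those used in [1]: an element of $\mathcal H_+$ plus gradients of outgoing singularities. In that case $S_\delta:\mathcal H_+\to\mathcal H_-$ stays bounded.

**Theorem 1.** *Let $\kappa_\varepsilon,\kappa_\mu\notin\Theta$ and $\omega\in\mathbb R\setminus\{0\}$. Let $\mathcal N_\omega$ be the space of outgoing solutions of (3) with $F=0$, and put $U_\delta=(M-\omega a_\delta)^{-1}F$.*

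*(a) $\mathcal N_\omega$ is finite-dimensional. The data $F\in\mathcal H_+$ for which (3) has an outgoing solution form a closed subspace of codimension $\dim\mathcal N_\omega$.*

*(b) For some integer $p\ge1$ and all small $\delta>0$,*
$$(M-\omega a_\delta)^{-1}=\sum_{j\ge-p}\delta^{j/p}\,\mathcal R_j ,$$
*with convergence in the norm of operators $\mathcal H_+\to\mathcal H_-$. The $\mathcal R_j$ with $j<0$ have finite rank. If $\mathcal N_\omega=0$, they vanish and $\mathcal R_0F$ is the unique outgoing solution.*

*(c) If $S_\delta:\mathcal H_+\to\mathcal H_-$ stays bounded as $\delta\downarrow0$, then $\{\omega:\mathcal N_\omega\ne0\}$ has no finite accumulation point.*

*(d) There is a set $\mathcal Z\subset(-\infty,0)$, depending only on $\Omega$ and $D$ and without accumulation points in $(-\infty,0)\setminus\Theta$, such that the following holds when $\kappa_\varepsilon,\kappa_\mu\notin\mathcal Z$. The hypothesis of (c) is satisfied, and $\mathcal N_\omega$ is the $L^2$ kernel of $M-\omega a$. Problem (3) has an outgoing solution if and only if $F\perp\mathcal N_\omega$. In that case there is an outgoing solution $U$ with*
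$$\|U_\delta-U\|_-\le C\delta\,\|F\|_+\qquad\text{for small }\delta>0 .$$

**Theorem 2 (dispersive media).** *Let $\varepsilon_\pm(\omega),\mu_\pm(\omega)$ be holomorphic near an open interval $\mathcal I\subset(0,\infty)$, and satisfy the hypotheses of Theorem 1 at each $\omega\in\mathcal I$. Assume that $\omega\varepsilon_\pm(\omega)$ and $\omega\mu_\pm(\omega)$ have positive imaginary part when $\operatorname{Im}\omega>0$. Then, outside a set with no accumulation point in $\mathcal I$, the outgoing problem is uniquely solvable. Its solution operator $\mathcal H_+\to\mathcal H_-$ is the holomorphic continuation of $(M-\omega a(\omega))^{-1}$ from $\operatorname{Im}\omega>0$.*

**Theorem 3.** *Suppose also that $D$ is Lipschitz. Let $\mathcal K$ be the Neumann–Poincaré operator on $H^{1/2}(\partial D)$, self-adjoint in the energy norm and normalised as in [9]. Then $\mathcal K$ has no singular continuous spectrum. In $(-\frac12,\frac12)\setminus\big(\{0\}\cup\{\pm\frac{\pi-\alpha}{2\pi}:\alpha\in\mathcal A\}\big)$ its eigenvalues have finite multiplicity and do not accumulate.*

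**Method.** We continue the scalar solution operator analytically in the contrast, as Perfekt did in two dimensions [7]. Wedges are solved explicitly, and local solutions are glued by the parametrix method familiar from scattering theory. A vertex is reduced to a compact manifold on which the interface has edges but no vertices. Finally, Maxwell's equations are reduced to the scalar problems, an idea taken from [3, 1] and implemented differently here.

## 3. Puiseux families

In Sections 3–7 we fix $\kappa\in(-\infty,0)\setminus\Theta$, and put $\lambda_0=1/(1-\kappa)$ and $\mathbb C'=\mathbb C\setminus(-\infty,0]$. A star on a space denotes its antidual.

A holomorphic operator function $R$ on $\mathbb C'$ is **Puiseux** (at $\kappa$) if, for some integers $p\ge1$ and $n\geq 0$,
$$R(\kappa+\zeta^p)=\sum_{j\ge-n}\zeta^jR_j\qquad(|\zeta|\text{ small},\ 0<\arg\zeta<\pi/p),$$
where the series converges in norm and $R_j$ has finite rank for $j<0$. It is **regular** if one can take $p=1$ and $n=0$.

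Sums and products of Puiseux families are Puiseux. The series continues $R$ to a punctured disc in $\zeta$. Hence a family that is Puiseux at $\kappa$ is regular at all other real points near $\kappa$. If $R$ has compact values, so does its continuation, by the identity theorem modulo compact operators.

We use the analytic Fredholm theorem and its meromorphic version [12, Theorems VI.14 and XIII.13]:

> **(MF)** Let $K(\zeta)$ be compact and holomorphic in a punctured disc about $0$, with at worst a pole at $0$ whose principal part has finite rank. If $I+K(\zeta)$ is invertible at one point, then it is invertible in a smaller punctured disc. The inverse has at worst a pole at $0$, with finite-rank principal part.

**Lemma 4.** *Let $V\subset X$ be a continuous dense inclusion of Hilbert spaces, $\mathcal J:V^*\to V$ the Riesz map, and $0\le T\le1$ a self-adjoint operator on $V$. Suppose that*
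$$R(z)=(1+(z-1)T)^{-1}\mathcal J:X^*\to X \tag{4}$$
*is Puiseux. Then $\ker(T-\lambda_0)$ is finite-dimensional. If $p=1$ and this kernel is zero, then $R$ is regular.*

*Proof.* Let $\Pi$ be the orthogonal projection onto the kernel. By the spectral theorem, $i\delta R(\kappa+i\delta)\to\lambda_0^{-1}\Pi\mathcal J$ strongly as $\delta\downarrow0$. Hence $R_j=0$ for $j<-p$, and $R_{-p}=\lambda_0^{-1}\Pi\mathcal J$ on $X^*$. Both claims follow, since $X^*$ is dense in $V^*$. ∎

## 4. The model problems

Let $\sigma_z$ equal $z$ in the inclusion under consideration and $1$ outside it. For $z\in\mathbb C'$, the sesquilinear forms below become coercive after multiplication by $e^{-i(\arg z)/2}$. Their solution operators therefore exist and are holomorphic on $\mathbb C'$. For a model $\Gamma$, define $w_\Gamma$ from $\Sigma_\Gamma$ as $w$ was defined from $\Sigma$.

For a **half-space or wedge**, take $V_\Gamma=H^1(\mathbb R^3)$ with the form $\int\sigma_z(\nabla u\cdot\nabla\bar u'+u\bar u')$. Let $X_\Gamma$ be the completion of $V_\Gamma$ in the norm
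$$\big(\|w_\Gamma u\|^2+\|w_\Gamma\nabla u\|^2\big)^{1/2}. \tag{5}$$

For the **cone** of a vertex, take $V_\Gamma=\dot H^1(\mathbb R^3)$ with the form $\int\sigma_z\nabla u\cdot\nabla\bar u'$. The substitution
$$x=e^t\vartheta,\qquad v=e^{t/2}u \tag{6}$$
identifies $V_\Gamma$ with $H^1(\mathbb R\times\mathbb S^2)$. Since $\sigma_z$ does not depend on $t$, the form becomes
$$\int\sigma_z\big(\partial_tv\,\partial_t\bar v'+\nabla_\vartheta v\cdot\nabla_\vartheta\bar v'+\tfrac14v\bar v'\big)\,dt\,d\vartheta. \tag{7}$$
Let $w_0=w_\Gamma|_{\mathbb S^2}$. Let $X_\Gamma$ be the completion of $V_\Gamma$ in the norm whose square is $\int e^{-2\beta|t|}w_0^2(|v|^2+|\nabla v|^2)\,dt\,d\vartheta$.

In all cases, Lipschitz cut-offs supported in the unit ball act boundedly on $X_\Gamma$. On functions supported in that ball, the norm of $X_\Gamma$ is equivalent to (5). For cones this follows from Hardy's inequality along rays.

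We write $R_\Gamma(z):X_\Gamma^*\to X_\Gamma$ for the model solution operator. It has the form (4), when the form at $z=1$ is used as inner product.

**Proposition 5.** *For a half-space, $R_\Gamma$ is regular.*

*Proof.* The space $H^1(\mathbb R^3)$ is the orthogonal sum of the functions vanishing outside $\Gamma$, those vanishing in $\Gamma$, and those solving $\Delta u=u$ on both sides. The last are determined by their trace, so they are even under reflection. On these three subspaces $T$ equals $1$, $0$ and $1/2$. None of these is $\lambda_0$. ∎

**Proposition 6.** *For a wedge of angle $\alpha\in\mathcal A$, $R_\Gamma$ is regular.*

*Proof.* **Step 1: reduction to the plane.** Let $X_2$, $R_2(z)$ and $T$ be the corresponding objects for the sector $|\theta|<\alpha/2$, with energy space $H^1(\mathbb R^2)$ and weight $\min(1,r)^\beta$. Let $\hat u(y,k)$ be the Fourier transform of $u$ along the edge, and let $\langle k\rangle=(1+k^2)^{1/2}$.

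The map $u\mapsto\hat u(\cdot/\langle k\rangle,k)$ is unitary from $H^1(\mathbb R^3)$ onto $L^2(\mathbb R;H^1(\mathbb R^2))$. It turns the wedge form into the integral over $k$ of the planar form. Since $\min(1,r)\le\min(1,\langle k\rangle r)$, its inverse extends to a bounded map $\mathcal U:L^2(\mathbb R;X_2)\to X_\Gamma$. Thus
$$R_\Gamma(z)=\mathcal U\,(I\otimes R_2(z))\,\mathcal U^*, \tag{8}$$
and it suffices to show that $R_2$ is regular.

**Step 2: diagonalisation.** Let $\mathsf K_{i\xi}$ be the Macdonald function, and put $\nu(\xi)=2\pi^{-2}\xi\sinh\pi\xi$. The Kontorovich–Lebedev transform $\tilde u(\xi)=\int_0^\infty u(r)\mathsf K_{i\xi}(r)\,dr/r$ is unitary from $L^2(dr/r)$ onto $L^2((0,\infty),\nu\,d\xi)$. It turns $-(r\partial_r)^2+r^2$ into multiplication by $\xi^2$ [13]. So the planar form equals
$$\int_0^\infty\!\!\int_{\mathbb R/2\pi\mathbb Z}\sigma_z\big(\partial_\theta\tilde u\,\partial_\theta\overline{\tilde u'}+\xi^2\tilde u\,\overline{\tilde u'}\big)\,d\theta\ \nu(\xi)\,d\xi ,$$
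and $T$ is a direct integral of operators $T_\xi$ on the circle.

We have $T_\xi=1$ on functions supported in $|\theta|\le\alpha/2$, and $T_\xi=0$ on functions vanishing there. The orthogonal complement of these two subspaces is spanned by one even and one odd function. The even one is
$$\varphi_\xi(\theta)=\frac{\cosh\xi\theta}{\cosh(\xi\alpha/2)}\ \ \Big(|\theta|\le\frac\alpha2\Big),\qquad \varphi_\xi(\theta)=\frac{\cosh\xi(\pi-\theta)}{\cosh\xi(\pi-\alpha/2)}\ \ \Big(\frac\alpha2\le\theta\le2\pi-\frac\alpha2\Big).$$
The odd one has $\sinh$ in place of $\cosh$. Both are eigenfunctions, by symmetry.

The energies of the even function on the two arcs are $2\xi\tanh(\xi\alpha/2)$ and $2\xi\tanh\xi(\pi-\alpha/2)$. For the odd function, replace $\tanh$ by $\coth$. The eigenvalues are therefore
$$\lambda_{\rm even/odd}(\xi)=\frac12\mp\frac{\sinh(\pi-\alpha)\xi}{2\sinh\pi\xi}.$$
Their derivatives do not vanish for $\xi>0$, because $x\coth x$ is strictly increasing. Their ranges are the disjoint open intervals joining $1/2$ to $\alpha/2\pi$ and to $1-\alpha/2\pi$.

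Since $\kappa\notin\Theta$, the number $\lambda_0$ is not an endpoint of these intervals. If it lies in neither, it is outside the spectrum of $T$ and we are done. Otherwise $\lambda_0=\lambda(\eta)$ for exactly one branch $(\lambda,\varphi_\xi)$ and one $\eta>0$.

**Step 3: continuation.** Put $e_\xi=\mathsf K_{i\xi}(r)\varphi_\xi(\theta)$. For complex $\xi$ near $\eta$ and $r\le1$,
$$|\mathsf K_{i\xi}(r)|+r|\mathsf K_{i\xi}'(r)|\le Cr^{-|\operatorname{Im}\xi|},$$
and these functions decay exponentially as $r\to\infty$. For $|\operatorname{Im}\xi|<\beta$, the weighted norm of $e_\xi$ is thus finite, and cutting off near $r=0$ approximates $e_\xi$ by $H^1$ functions. So $\xi\mapsto e_\xi\in X_2$ is holomorphic near a small closed disc $|\xi-\eta|\le\epsilon$.

Let $\Pi$ be the spectral projection of $T$ for $\lambda([\eta-\epsilon,\eta+\epsilon])$, and let $n(\xi)=\int(\varphi_\xi'^{\,2}+\xi^2\varphi_\xi^2)\,d\theta$. Step 2 gives, for $f\in X_2^*$,
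$$R_2(z)f=(1+(z-1)T)^{-1}(1-\Pi)\mathcal Jf+\int_{\eta-\epsilon}^{\eta+\epsilon}\frac{\langle f,e_{\bar\xi}\rangle\,e_\xi}{1+(z-1)\lambda(\xi)}\,\frac{\nu(\xi)}{n(\xi)}\,d\xi. \tag{9}$$
The first term is holomorphic near $z=\kappa$.

For $\epsilon$ small and $z$ near $\kappa$, the denominator has exactly one zero $\eta(z)$ in the disc, and it is close to $\eta$. For $\operatorname{Im}z>0$ this zero is not real, so it stays in one half-disc. Replace the segment by the opposite semicircle. The resulting integral is holomorphic near $z=\kappa$. ∎

**Remark 7 (outgoing edge waves).** This remark is not used later. Let $\chi_0(r)$ be a cut-off equal to $1$ near $0$, and put $\psi_z=\chi_0(r)r^{\pm i\eta(z)}\varphi_{\eta(z)}(\theta)$. Take the sign $+$ if $\kappa>-1$ and $-$ if $\kappa<-1$, so that $\psi_z\in H^1$ for $\operatorname{Im}z>0$.

Then $\psi_z=R_2(z)f_z$, where $f_z=-\operatorname{div}(\sigma_z\nabla\psi_z)+\sigma_z\psi_z$ is holomorphic near $\kappa$ with values in $X_2^*$. Hence $\psi_\kappa=R_2(\kappa+i0)f_\kappa$, and this function is not in $H^1$. By (9), $R_2(\kappa+i0)f\in H^1$ whenever $\langle f,e_\eta\rangle=0$. So $R_2(\kappa+i0)$ maps boundedly into $H^1\oplus\mathbb C\psi_\kappa$. By (8), every limiting wedge solution equals, modulo $H^1(\mathbb R^3)$,
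$$r^{\pm i\eta}\varphi_\eta(\theta)\int_{\mathbb R} e^{iks}\chi_0(\langle k\rangle r)\,c(k)\,dk,\qquad c\in L^2(\mathbb R).$$
The coefficient of the singularity is a function on the edge, as anticipated in [1].

## 5. Gluing

We consider operators $A(z):V\to V^*$ of three kinds.

- **(D)** $V=H_0^1(\Omega)$, with the form $\int\sigma_z\nabla u\cdot\nabla\bar v$.
- **(N)** $V=H^1(\Omega)$, with the form $\int\sigma_z\nabla u\cdot\nabla\bar v+\int u\int\bar v$.
- **(F)** Given the cone $\Gamma$ of a vertex, $h>0$ and $\xi\in\mathbb R$, let $V=H^1((\mathbb R/h\mathbb Z)\times\mathbb S^2)$ and $w=w_0$. The form is (7), with $\partial_tv\,\partial_t\bar v'$ replaced by $(\partial_t+i\xi)v\,(\partial_t-i\xi)\bar v'$. We denote this operator by $A_h(z,\xi)$.

In each case, $X$ is the completion of $V$ in the norm $(\|wu\|^2+\|w\nabla u\|^2)^{1/2}$.

A form is *of lower order* if it is
$$\int(u\,b_1\cdot\nabla\bar v+\bar v\,b_2\cdot\nabla u+b_3u\bar v)+\int b_4u\int b_5\bar v$$
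with bounded coefficients, or a finite sum of such forms.

In case (F), the substitution (6) locally turns the form into $\int\sigma_z\nabla u\cdot\nabla\bar u'$ plus a lower-order form, on a subset of $\mathbb R^3\setminus\{0\}$. It preserves the local weighted norms up to equivalence. So in case (F) the only models that occur are half-spaces and wedges. In this case $\Sigma$ denotes the singular set of the interface, a finite union of circles.

Fix $m$ with $6<m<2/\beta$. The singular set is a finite union of bi-Lipschitz arcs and points, so
$$w^{-1}\in L^m. \tag{10}$$

**Proposition 8.** *If $R_\Gamma$ is Puiseux for every model that occurs, then $A(z)^{-1}:X^*\to X$ is Puiseux. If all these $R_\Gamma$ are regular, one can take $p=1$.*

*Proof.* **Step 1: lower-order forms are compact from $X$ to $X^*$.** Let $1/q=1/2+1/m$, with conjugate exponent $q'$. By (10) and Hölder's inequality, $X\subset W^{1,q}$ and $L^{q'}\subset wL^2$. Since $m>6$, the embedding $W^{1,q}\subset L^{q'}$ is compact. So $X\subset wL^2$ is compact. Every term of a lower-order form factors through this embedding or its adjoint.

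**Step 2: curved models.** Take a chart $\Phi$ with model $\Gamma$. It transforms the principal part of the form into $\int\sigma_zg\nabla u\cdot\nabla\bar v$, where $g=|\det\Phi'|(\Phi'^T\Phi')^{-1}$. Add to the model form the term
$$\int_{|y|<\rho}\sigma_z(g-I)\nabla u\cdot\nabla\bar v ,$$
and let $E_\rho(z):X_\Gamma\to X_\Gamma^*$ be the operator of this term. For bounded $z$,
$$\|E_\rho(z)\|\le C\operatorname*{ess\,sup}_{|y|<\rho}|g-I|\,w_\Gamma^{-2}\longrightarrow0\qquad(\rho\to0).$$
At singular points this follows from (2) and $2\beta<1$. At face points it follows from continuity of $\Phi'$.

The perturbed form has a solution operator $R^\rho(z)$, holomorphic on $\mathbb C'$, and
$$R^\rho(I+E_\rho R_\Gamma)=R_\Gamma .$$
On a closed $\zeta$-disc, write $R_\Gamma=R_{\rm hol}+R_{\rm pol}$, where $R_{\rm pol}$ is the principal part. For small $\rho$, Neumann series invert $I+E_\rho R_{\rm hol}$ on the disc and $I+E_\rho R_\Gamma$ on its boundary circle. Apply (MF) to $I+(I+E_\rho R_{\rm hol})^{-1}E_\rho R_{\rm pol}$. It follows that $R^\rho$ is Puiseux, and regular if $R_\Gamma$ is. Fix such a $\rho$.

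**Step 3: a parametrix.** Let $\chi$ be real, smooth and supported in $\Phi(\{|y|<\rho\})$. Put $Q_\chi(z)=\chi R^\rho(z)\chi$, transported by the chart. It maps $X^*$ into $V$. We have
$$\int\sigma_z\nabla(\chi u)\cdot\nabla\bar v=\int\sigma_z\nabla u\cdot\nabla(\chi\bar v)+\int\sigma_z\nabla\chi\cdot(u\nabla\bar v-\bar v\nabla u).$$
Take $u=R^\rho(z)\chi f$, cut off outside a neighbourhood of $\operatorname{supp}\chi$. Then the right side equals $\langle f,\chi^2v\rangle$ plus a lower-order form in $(u,v)$. By Step 1,
$$A(z)Q_\chi(z)=\chi^2+K_\chi(z),$$
where $K_\chi$ is a compact Puiseux family on $X^*$.

Near points off the interface, including points of $\partial\Omega$, the coefficient $\sigma_z$ is a constant $c(z)\in\{1,z\}$. There the same identity holds with $Q_\chi=c(z)^{-1}\chi A(1)^{-1}\chi$.

Summing over a finite partition $\sum\chi_j^2=1$, we obtain Puiseux families $Q$ and $K$ with
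$$A(z)Q(z)=I+K(z),\qquad Q(z)X^*\subset V,\qquad K(z)\text{ compact}.$$
They are regular if all the $R_\Gamma$ are.

**Step 4: invertibility at one point.** Let $V_\infty$ be the dense subspace of functions in $V$ that are smooth near $\Sigma$. By (10), $A(z)V_\infty\subset X^*$.

We claim that $A(1)V_\infty$ is dense in $X^*$. If $v\in X$ annihilates this space, then near $\Sigma$ it is a distributional solution of an elliptic equation with smooth coefficients and smooth right side. So $v$ is smooth near $\Sigma$, and hence $v\in V$. Then $A(1)v=0$, so $v=0$. This proves the claim.

Since $K(1)$ is compact, there is therefore a finite-rank operator $Q_0:X^*\to V_\infty$ with $\|K(1)+A(1)Q_0\|<1$. Replace $Q(z)$ by $Q(z)+Q_0$ and $K(z)$ by $K(z)+A(z)Q_0$. Now $I+K(1)$ is invertible, so $I+K(z)$ is invertible outside a discrete subset of $\mathbb C'$. At those points $A(z)^{-1}=Q(z)(I+K(z))^{-1}$ on $X^*$, and (MF) gives the required expansion. ∎

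## 6. Vertices

**Proposition 9.** *For the cone $\Gamma$ of a vertex, $R_\Gamma$ is Puiseux.*

*Proof.* By Propositions 5, 6 and 8, $A_h(z,\xi)^{-1}$ is Puiseux with $p=1$ for each $h>0$ and each real $\xi$. It has the form (4), so Lemma 4 applies.

**Step 1: one regular fibre.** Fourier series in $t$ split $A_h(z,\xi)$ into the operators $L(z,\xi+2\pi n/h)$, $n\in\mathbb Z$. Here $L(z,\tau)$ acts on $H^1(\mathbb S^2)$ and has the form
$$\int_{\mathbb S^2}\sigma_z\big(\nabla\varphi\cdot\nabla\bar\varphi'+(\tfrac14+\tau^2)\varphi\bar\varphi'\big).$$
By Lemma 4, $A_1(\kappa,0)$ has a finite-dimensional kernel in $H^1$. So there is an integer $n_0\ge1$ such that $L(\kappa,2\pi n)$ is injective for all integers $|n|\ge n_0$.

Fix $h=1/(2n_0)$ and $\xi_*=2\pi n_0$. Then $\xi_*+2\pi n/h=2\pi n_0(2n+1)$, so $A_h(\kappa,\xi_*)$ is injective. By Lemma 4, $R_*(z)=A_h(z,\xi_*)^{-1}$ is regular. We use the same symbol for its continuation near $\kappa$.

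**Step 2: the other fibres.** The difference $A_h(z,\xi)-A_h(z,\xi_*)$ is of lower order and polynomial in $(z,\xi)$. So
$$K(z,\xi)=\big(A_h(z,\xi)-A_h(z,\xi_*)\big)R_*(z)$$
is compact on $X^*$, and holomorphic for $z$ near $\kappa$ and $\xi\in\mathbb C$.

For $\operatorname{Im}z>0$ and real $\xi$, the operator $I+K=A_h(z,\xi)R_*(z)$ is injective. It is therefore invertible, and
$$A_h(z,\xi)^{-1}=R_*(z)(I+K(z,\xi))^{-1}.$$
Since $K(\kappa,\xi_*)=0$, the set $\Xi$ of $\xi\in\mathbb C$ at which $I+K(\kappa,\xi)$ is not invertible is discrete.

**Step 3: Floquet decomposition.** Let $\iota_\xi v=e^{i\xi t}v$, where $v$ is extended periodically in $t$. The map $\iota_\xi:X\to X_\Gamma$ is bounded and holomorphic for $|\operatorname{Im}\xi|<\beta$. The Floquet transform writes the form (7) as the mean of the forms $A_h(z,\xi)$ over any $\xi$-interval of length $2\pi/h$. So, for $\operatorname{Im}z>0$,
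$$R_\Gamma(z)=\frac h{2\pi}\int_c^{c+2\pi/h}\iota_\xi\,R_*(z)\,(I+K(z,\xi))^{-1}\,\iota_{\bar\xi}^*\,d\xi .$$
Choose $c\in\mathbb R$ so that neither endpoint lies in $\Xi$. The part of the integral away from $\Xi$ is holomorphic near $z=\kappa$. It remains to treat $[\xi_0-\epsilon,\xi_0+\epsilon]$ for finitely many real $\xi_0\in\Xi$, with $\epsilon$ small.

**Step 4: residues.** Near $(\kappa,\xi_0)$, write $K=\mathsf u\mathsf v+K_2$. Here $\mathsf u:\mathbb C^k\to X^*$ and $\mathsf v:X^*\to\mathbb C^k$ are constant, and $\|K_2\|<1/2$. With $G=(I+K_2)^{-1}$,
$$(I+K)^{-1}=G-G\mathsf u\,(I+\mathsf vG\mathsf u)^{-1}\mathsf vG .$$
The function $\Delta=\det(I+\mathsf vG\mathsf u)$ vanishes exactly where $I+K$ is not invertible. Up to a holomorphic term, the integrand is therefore a finite sum $\Delta^{-1}\sum_l x_l\otimes y_l$. The vectors $x_l$ and the functionals $y_l$ are holomorphic in $(z,\xi)$.

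Take $\epsilon$ so small that $\xi_0$ is the only zero of $\Delta(\kappa,\cdot)$ in $|\xi-\xi_0|\le\epsilon$. By the Weierstrass preparation theorem and Puiseux's theorem, there is $p$ such that, on this disc and for small $\zeta$,
$$\Delta(\kappa+\zeta^p,\xi)=\Delta_0(\zeta,\xi)\prod_j(\xi-\xi_j(\zeta))^{m_j}.$$
Here $\Delta_0$ is holomorphic without zeros, and the $\xi_j$ are distinct holomorphic functions with $\xi_j(0)=\xi_0$.

On the connected sector $0<\arg\zeta<\pi/p$, no $\xi_j(\zeta)$ is real, by Step 2. So the set of $j$ with $\operatorname{Im}\xi_j(\zeta)>0$ is constant there. The integral over the segment equals the integral over the upper semicircle plus $2\pi i$ times the residues at these $\xi_j(\zeta)$.

The semicircle integral is holomorphic near $z=\kappa$. By Leibniz's rule, each residue is a finite sum of terms $\gamma(\zeta)\,x(\zeta)\otimes y(\zeta)$, where $\gamma$ is scalar and meromorphic and $x,y$ are holomorphic. Every Laurent coefficient of such a term has finite rank. ∎

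## 7. The static problem

By Propositions 5, 6, 8 and 9, $A(z)^{-1}$ is Puiseux in cases (D) and (N).

We use two standard facts about bounded Lipschitz domains [14, 15]. First, $\ker M=\mathcal V_e\times\mathcal V_m$, with orthogonal decompositions
$$\mathcal V_e=\nabla H^1_0\oplus\mathfrak h_e,\qquad \mathcal V_m=\nabla H^1\oplus\mathfrak h_m .$$
The spaces $\mathfrak h_e,\mathfrak h_m$ are finite-dimensional and consist of fields that are smooth in $\Omega$. Second, $M$ has a compact inverse on $(\ker M)^\perp$.

Let $P_e$ be the orthogonal projection of $L^2(\Omega)^3$ onto $\mathcal V_e$, and put $S^e(z)=(P_e\sigma_z|_{\mathcal V_e})^{-1}P_e$. Define $S^m(z)$ likewise.

**Proposition 10.** *The families $S^e,S^m:wL^2\to w^{-1}L^2$ are Puiseux at every $\kappa\in(-\infty,0)\setminus\Theta$.*

*Proof.* Let $S^0=\nabla A(z)^{-1}\nabla^*$, where $\nabla:X\to w^{-1}L^2$, in case (D) or (N) respectively. This family is Puiseux, and it solves the static problem on the space of gradients. In case (N), testing with $v=1$ shows that the added rank-one term vanishes.

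Let $\jmath:\mathfrak h\to wL^2$ be the inclusion of $\mathfrak h=\mathfrak h_e$ or $\mathfrak h_m$. Eliminating the gradient component gives
$$S^{e/m}=S^0+(I-S^0\sigma_z)\,\jmath\,\big[\jmath^*(\sigma_z-\sigma_zS^0\sigma_z)\jmath\big]^{-1}\jmath^*(I-\sigma_zS^0).$$
The matrix in brackets is the Schur complement of an invertible block in an invertible operator, so it is invertible on $\mathbb C'$. Its entries are Puiseux. By Cramer's rule, so are those of its inverse. ∎

Let $\mathcal Z$ be the set of $\kappa\in(-\infty,0)\setminus\Theta$ at which $S^e$ or $S^m$ is not regular. By Section 3, it has no accumulation point in $(-\infty,0)\setminus\Theta$. It does not depend on $\beta$, because the coefficients of an expansion are determined by their matrix elements between smooth fields.

**Proof of Theorem 3.** The proof of Proposition 8 also applies to $V=\dot H^1(\mathbb R^3)$ with the form $\int\sigma_z\nabla u\cdot\nabla\bar v$. Define $X$ by the norm $(\|w\nabla u\|_{L^2(\mathbb R^3)}^2+\|wu\|^2_{L^2(\Omega)})^{1/2}$. Include in the partition a function that vanishes near $\overline D$ and equals $1$ outside a compact subset of $\Omega$. All lower-order forms are then supported in $\Omega$, and the rest of the argument is unchanged.

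So the family (4) is Puiseux at each $\kappa\in(-\infty,0)\setminus\Theta$, where now $(Tu,v)_V=\int_D\nabla u\cdot\nabla\bar v$. At each regular point, Stone's formula and the density of $X^*$ in $V^*$ show that $T$ is purely absolutely continuous near $\lambda_0$. The remaining points of $[0,1]$ form a countable set, which cannot carry a continuous measure. Discreteness of the non-regular points and Lemma 4 give the statements about eigenvalues.

Finally, the restriction of $T$ to single-layer potentials is unitarily equivalent to $\frac12-\mathcal K$. This is Poincaré's variational description of $\mathcal K$; see [16, 9]. ∎

## 8. Maxwell's equations

Let $N$ be the inverse of $M$ on $(\ker M)^\perp$, extended by $0$ on $\ker M$. It is compact and self-adjoint, and $MN=I-P$. By interior regularity for the div–curl system, $N$ maps $\mathcal H$ continuously into $H^1_{\rm loc}$. For the same reason, $P$ and $N$ preserve smoothness near $\Sigma$.

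**Lemma 11.** *$N$ extends to a compact operator $\mathcal H_-\to\mathcal H_+$.*

*Proof.* By (10), $w^{-m/3}\in L^3$, and this function is bounded away from $\Sigma$. Since $H^1_{\rm loc}\subset L^6_{\rm loc}$, the operator $w^{-m/3}|N|$ is bounded on $\mathcal H$.

The Heinz–Cordes inequality [17] states that $\|A^sB^s\|\le\|AB\|^s$ for bounded positive operators and $0\le s\le1$. Apply it with $B=|N|$, with $A$ a truncation of $w^{-m/3}$, and with $s=3/m<1/2$. By monotone convergence, $w^{-1}|N|^s$ is bounded. Hence
$$w^{-1}Nw^{-1}=(w^{-1}|N|^s)\,\operatorname{sgn}(N)|N|^{1-2s}\,(w^{-1}|N|^s)^*$$
is compact. ∎

The electric block of $S_\delta$ is $(\varepsilon_++i\delta)^{-1}S^e(z_\delta)$, where $z_\delta=(\varepsilon_-+i\delta)/(\varepsilon_++i\delta)$. If $\kappa_\varepsilon>0$, this block is holomorphic at $\delta=0$. If $\kappa_\varepsilon<0$, then $\operatorname{Im}z_\delta>0$ for $\delta>0$, and $z_\delta-\kappa_\varepsilon$ has a simple zero at $\delta=0$. The magnetic block is similar.

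By Proposition 10, $S_\delta:\mathcal H_+\to\mathcal H_-$ is therefore meromorphic at $0$ in $\zeta=\delta^{1/p}$, for some $p$, with finite-rank principal part. The next lemma removes the pole. It is a simple form of the Gohberg–Sigal factorisation [18].

**Lemma 12.** *There are operators $C_\delta:\mathcal H_+\to\mathcal H_+$ and $B_\delta:\mathcal H_+\to\mathcal H_-$, holomorphic in $\zeta$ near $0$, such that:*

- *$C_\delta-I$ has finite rank;*
- *for small $\delta>0$, $C_\delta$ is invertible and $B_\delta=S_\delta C_\delta$;*
- *$g\mapsto(C_0g,B_0g)$ is a bijection from $\mathcal H_+$ onto $\mathcal G$.*

*If $S_\delta$ has no pole, one can take $C_\delta=I$.*

*Proof.* Let $\mathcal F\subset\mathcal H_+$ be the orthogonal complement of the common kernel of the polar coefficients. It is finite-dimensional. Start with $C=\zeta^n$ on $\mathcal F$ and $C=I$ on $\mathcal F^\perp$, where $n$ is the order of the pole. Then $B=SC$ is holomorphic.

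Suppose that $C_0g=B_0g=0$ for some $g\ne0$. Then $g\in\mathcal F$. Multiply $B$ and $C$ on the right by the operator equal to $\zeta^{-1}$ on $\mathbb Cg$ and to $I$ on $g^\perp$. Both remain holomorphic, and $C$ still preserves $\mathcal F$ and is the identity on $\mathcal F^\perp$. The order of vanishing of $\det C|_{\mathcal F}$ drops by one.

After finitely many such steps, $(C_0,B_0)$ is injective. It is then bounded below, since $C_0$ is Fredholm.

Clearly $(C_0g,B_0g)\in\mathcal G$ for each $g$. Conversely, suppose that $(F_\delta,S_\delta F_\delta)$ converges, and write it as $(C_\delta g_\delta,B_\delta g_\delta)$. The operators $(C_\delta,B_\delta)$ converge in norm to an operator that is bounded below. So $g_\delta$ is bounded, and then converges to some $g$. The limit pair is $(C_0g,B_0g)$. ∎

For small $\delta\ge0$, with $a_0=a$, define operators on $\mathcal H_+$ by
$$W_\delta=\omega(a_\delta B_\delta-C_\delta),\qquad \mathcal E_\delta=B_\delta+NW_\delta,\qquad \mathcal L_\delta=-\omega(C_\delta+a_\delta NW_\delta). \tag{11}$$
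They are holomorphic in $\zeta$. The first two take values in $\mathcal H_-$. By Lemma 11, $\mathcal L_\delta+\omega I$ is a compact operator on $\mathcal H_+$.

**Lemma 13.** *For small $\delta\ge0$, $\mathcal E_\delta$ is injective and*
$$(M-\omega a_\delta)\mathcal E_\delta=\mathcal L_\delta. \tag{12}$$
*The range of $\mathcal E_0$ is exactly the set of outgoing fields $U$ with $(M-\omega a)U\in\mathcal H_+$.*

*Proof.* For $\delta>0$ we have $MB_\delta=0$. Also $PW_\delta=0$, because $Pa_\delta S_\delta=P$. Hence $M\mathcal E_\delta=W_\delta$. This identity passes to $\delta=0$ in the weak sense of Section 2, and (12) follows.

If $\mathcal E_\delta g=0$, then $W_\delta g=M\mathcal E_\delta g=0$. So $B_\delta g=0$ and $C_\delta g=0$, and thus $g=0$. Each $\mathcal E_0g$ is outgoing, by Lemmas 11 and 12.

For the converse we use three facts. They follow from the definition of $\mathcal G$ and the identities $Pa_\delta S_\delta=P$, $S_\delta a_\delta P=P$ and $S_\delta=S_\delta P$.

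1. If $(F_0,G)\in\mathcal G$, then $MG=0$, and $(aG-F_0,\Psi)=0$ for $\Psi\in\mathcal D\cap\ker M$.
2. If $G\in\mathcal H_+\cap\ker M$, then $(aG,G)\in\mathcal G$.
3. If $F_0\in\mathcal H_+$ and $PF_0=0$, then $(F_0,0)\in\mathcal G$.

Let $U=U_0+G$ be an outgoing solution of (3) with $F\in\mathcal H_+$. Put $Y=F+\omega aU\in\mathcal H_-$. By fact 1, $MU_0=Y$. If $\Psi\in\mathcal H$ is smooth near $\Sigma$, then $N\Psi\in\mathcal D$, so
$$(NY,\Psi)=(Y,N\Psi)=(U_0,MN\Psi)=((I-P)U_0,\Psi).$$
Thus $PU_0=U_0-NY$, which lies in $\mathcal H_+\cap\ker M$. By fact 2 we may absorb this field into $G$, and so assume that $U_0=NY$.

Choose $F_0$ with $(F_0,G)\in\mathcal G$. For $\Psi\in\mathcal D\cap\ker M$, fact 1 gives
$$0=(Y,\Psi)=(F+\omega aU_0+\omega F_0,\Psi).$$
Such $\Psi$ are dense in $\ker M$, since they include the images under $P$ of smooth fields. So $P(F+\omega aU_0+\omega F_0)=0$. By fact 3 we may change $F_0$ so that $F+\omega aU_0+\omega F_0=0$.

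Now write $(F_0,G)=(C_0g,B_0g)$. Then $Y=\omega(aG-F_0)=W_0g$, and $U=NY+G=\mathcal E_0g$. ∎

**Proof of Theorem 1.**

(a) By Lemma 13, the outgoing solutions of (3) correspond bijectively to the solutions of $\mathcal L_0g=F$. The operator $\mathcal L_0$ is Fredholm of index zero.

(b) The operator $M-\omega a$ is self-adjoint. So for $\delta>0$, $M-\omega a_\delta$ has an inverse on $\mathcal H$ of norm at most $1/(|\omega|\delta)$. By Lemma 13, $\mathcal L_\delta$ is then injective, hence invertible, and
$$(M-\omega a_\delta)^{-1}=\mathcal E_\delta\mathcal L_\delta^{-1}\quad\text{on }\mathcal H_+. \tag{13}$$
Now (MF) gives the expansion, and the norm bound excludes $j<-p$. If $\mathcal N_\omega=0$, then $\mathcal L_0$ is invertible. In that case (13) is holomorphic at $\zeta=0$, with value the outgoing solution operator $\mathcal E_0\mathcal L_0^{-1}$.

(c) Here $S_\delta$ has no pole, so we take $C_\delta=I$. Then
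$$\mathcal L_0=-\omega\big(I+\omega\,aN(aS_0-I)\big).$$
The operator $aN(aS_0-I)$ is compact and independent of $\omega$. Its eigenvalues form a bounded set and can accumulate only at $0$, which proves the claim.

(d) Now $S_\delta$ is holomorphic in $\delta$ at $0$, so we take $p=1$ and $C_\delta=I$. Let $\Pi$ be the orthogonal projection of $\mathcal H$ onto the $L^2$ kernel of $M-\omega a$. By (13) and the spectral theorem,
$$-i\omega\delta\,\mathcal E_\delta\mathcal L_\delta^{-1}F\to\Pi F\qquad(F\in\mathcal H_+).$$
Since $\mathcal E_0$ is injective, $\mathcal L_\delta^{-1}$ has at most a simple pole. Its residue $\Lambda$ satisfies $-i\omega\mathcal E_0\Lambda=\Pi$ on $\mathcal H_+$.

From $\mathcal L_\delta\mathcal L_\delta^{-1}=I$ we get $\mathcal L_0\Lambda=0$. Conversely, if $\mathcal L_0g=0$, then $g=\lim\mathcal L_\delta^{-1}\mathcal L_\delta g=\Lambda\mathcal L_0'g$, where the prime denotes $d/d\delta$. So $\ker\mathcal L_0=\operatorname{ran}\Lambda$, and
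$$\mathcal N_\omega=\mathcal E_0\ker\mathcal L_0=\Pi\mathcal H_+ .$$
This space is finite-dimensional and dense in $\operatorname{ran}\Pi$. It therefore equals $\operatorname{ran}\Pi$.

If $\Pi F=0$, then $\Lambda F=0$, so $\mathcal L_\delta^{-1}F=g+O(\delta\|F\|_+)$ with $\mathcal L_0g=F$. The outgoing solution $U=\mathcal E_0g$ satisfies the stated estimate. These $F$ form a subspace of codimension $\dim\mathcal N_\omega$, so by (a) no other $F$ admits an outgoing solution. ∎

**Proof of Theorem 2.** The functions $f_\pm=\omega\varepsilon_\pm$ are real on $\mathcal I$ and have positive imaginary part above it. So $f_\pm'>0$ on $\mathcal I$. If $\kappa_\varepsilon<0$, it follows that
$$\kappa_\varepsilon'=\frac{f_-'f_+-f_-f_+'}{f_+^2}>0 .$$
Thus $\omega\mapsto\kappa_\varepsilon(\omega)$ is locally biholomorphic and locally preserves the upper half-plane. The same holds for $\kappa_\mu$ if it is negative. A positive contrast gives a holomorphic block.

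By Proposition 10, $S(\omega)=(Pa(\omega)|_{\ker M})^{-1}P$ has a Puiseux expansion from the upper half-plane at each $\omega_0\in\mathcal I$. At all other real $\omega$ near $\omega_0$, the contrasts lie outside $\mathcal Z$. There $S(\omega)$ continues holomorphically, and its value is the operator $S_0$ for the coefficients $a(\omega)$.

Use (11) with $C=I$, $B=S(\omega)$ and $a(\omega)$ in place of $a_\delta$. For $\operatorname{Im}\omega>0$, the operator $M-\omega a(\omega)$ is invertible, since $\omega a(\omega)$ has strictly positive imaginary part. As in (13), $\mathcal L(\omega)$ is then invertible, and $(M-\omega a(\omega))^{-1}=\mathcal E(\omega)\mathcal L(\omega)^{-1}$.

By (MF) in the variable $(\omega-\omega_0)^{1/p}$, the continuation of $\mathcal L(\omega)$ is invertible at all real $\omega\ne\omega_0$ near $\omega_0$. At these points, Lemma 13 identifies $\mathcal E(\omega)\mathcal L(\omega)^{-1}$ with the outgoing solution operator. ∎
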